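\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\def\Erdos{Erd\H{o}s}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Tiling a triangle into congruent pieces of any shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose the angles of a triangle $T$ are linearly independent over the rationals.
We prove that if $T$ is cut into $N$ congruent connected pieces, then the pieces are
triangles similar to $T$, and $N$ is a square. The pieces are not assumed to be convex
or polygonal, and their boundaries may be arbitrarily rough. A convex polygon with
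independent angles and more than three sides cannot be cut into two or more congruent
connected pieces at all.

For convex pieces a much weaker hypothesis suffices. If $T$ is not isosceles, and one of
its angles is not a rational multiple of $\pi$, then congruent convex pieces that tile $T$
must be triangles. For all such $T$, the solutions of \Erdos\ problem~633 and of the prime
case of \Erdos\ problem~634 therefore hold for arbitrary convex pieces.
Problem~634 for composite $N$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A {\em piece} is the closure of a nonempty, bounded, connected open subset of the plane.
An {\em $N$-tiling} of a convex polygon $T$ by a piece $X$ is a family of $N$ congruent
copies of $X$, called {\em tiles}, that have disjoint interiors and whose union is $T$.
Reflected copies are permitted. The angles of $T$ are {\em independent} if they are linearly
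independent over $\Q$, and {\em incommensurable} if at least one of them is not a rational
multiple of $\pi$. Equilateral triangles count as isosceles.

Two problems of \Erdos\ concern the case in which $X$ and $T$ are both triangles.
Problem~633 asks which $T$ have an $N$-tiling with $N$ not a square. It was solved by Beeson,
Laczkovich and Zhang \cite{BLZ}. Problem~634 asks which $N$ occur for some $T$. Beeson and
Ro\c{s}u \cite{BR} answered it for prime $N$, and it is open in general. A third question,
answered in Soifer's book \cite{soifer}, asks which $N$ occur for {\em every} $T$. Those $N$
are the squares.

All of this work assumes from the outset that the pieces are triangles. That assumption cannot
simply be omitted, since the equilateral triangle is cut into three congruent pieces by any
suitable curve from its center to its boundary, together with the two rotations of that curve.
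We show that for most triangles the assumption is nevertheless a consequence of congruence.
Table~\ref{table:results} lists the results.

\begin{table}[ht]
\caption{What congruence forces}
\label{table:results}
\begin{center}
\begin{tabular}{llll}
$T$ & pieces & conclusion & Theorem\\
\hline
triangle, independent angles & connected & similar to $T$, $N$ a square & \ref{theorem:triangle}\\
$k$-gon, $k\ge4$, independent angles & connected & $N=1$ & \ref{theorem:polygon}\\
triangle, not isosceles, & convex & triangles & \ref{theorem:convex}\\
\quad incommensurable angles & & &
\end{tabular}
\end{center}
\end{table}

The first line applies to almost every triangle, and it answers Soifer's question for pieces of
any shape. The third line applies to all but countably many shapes of non-isosceles triangle.
These include the non-isosceles triangles of Groups~1 and~2 in \cite{BR}, whose angles
are dependent.

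Tilings by polygons are usually studied by counting angles at the interior vertices.
For a general piece there is nothing to count there, so we work at the corners of $T$.
The steps are as follows.
\begin{itemize}
\item Give the piece an ``angle'' at each of its points, by means of an invariant measure.
\item Use independence and Hall's marriage theorem to choose different points of $X$ for
different corners of $T$.
\item Observe that the exterior angles of the convex hull of $X$ at those points already total
$2\pi$. The hull is then a polygon with the same angles as $T$.
\item Show that no other tile can fill a gap between a tile and its hull.
\end{itemize}

When the angles are dependent, the second step can fail. For convex pieces we then count
angles at all the vertices, as Laczkovich did for triangles \cite{laczkovich1995}.
His count leaves several families of triangular tiles. For tiles with more sides, ours leaves none.

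\section{Prior results}

We shall quote three results on triangular tiles and one on measures.

\begin{theorem}[\cite{snover}] \label{theorem:snover}
Let a triangle $T$ be $N$-tiled by a triangle similar to $T$, where $N$ is not a square. Then $T$
is a right triangle, and either its legs have a rational ratio or one of its angles is $\pi/6$.
\end{theorem}

\begin{theorem}[\cite{laczkovich1995,BZ}] \label{theorem:rational}
Let $T$ be a non-isosceles triangle with incommensurable angles, tiled by a triangle $X$ that is not
similar to $T$. Then the ratios of the sides of $T$ are rational.
\end{theorem}

\begin{proof}
The angles of $T$ are sums of angles of $X$, so those of $X$ are incommensurable too. By
\cite[Theorem~4.1]{laczkovich1995}, they can be named $\alpha,\beta,\gamma$ so that
$3\alpha+2\beta=\pi$ or $\gamma=2\pi/3$. In both cases $X$ is obtuse. Theorem~1.2 of \cite{BZ}
says that a tile which has incommensurable angles, is not a right triangle, and is not similar to $T$,
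has rational side ratios. The sides of $T$ are sums of sides of $X$.
\end{proof}

\begin{theorem}[\cite{BR}] \label{theorem:BR}
Let $N>3$ be prime. A triangle $T$ has an $N$-tiling by a triangle if and only if $T$ is a right
triangle with legs in the ratio $e:f$, for positive integers $e,f$ with $N=e^2+f^2$.
\end{theorem}

\begin{theorem}[Marczewski; see \cite{wagon}] \label{theorem:marczewski}
There is a finitely additive measure $\mu$ on the plane sets with the property of Baire that is
invariant under isometries, gives the unit square measure $1$, and vanishes on meager sets.
\end{theorem}

\begin{remark}
Theorem~\ref{theorem:marczewski} is needed only because the boundary of a piece may have positive
area. For pieces whose boundaries have area zero, Lebesgue measure can be used in its place.
\end{remark}

The closest earlier work on other pieces that we know is the following. Nandakumar
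\cite{nandakumar} asks which convex polygons can be cut into congruent parts. As we recall it,
the idea of seeking indivisible polygons among those with independent angles appears there, for
polygonal tiles. Richter \cite{richter} proved that most convex bodies, in the sense of Baire
category, cannot be divided into congruent parts. Polygons form a meager set of convex bodies,
so that result does not apply to them. Laczkovich \cite{laczkovich2023} studied convex polygons
that are tiled by congruent smaller copies of themselves.

\section{Some lemmas valid for connected pieces} \label{section:connected}

In this section $T$ is a convex polygon with vertices $P_1,\ldots,P_k$ and angles
$\varphi_1,\ldots,\varphi_k$. It is $N$-tiled by a piece $X$. We fix isometries $g_1,\ldots,g_N$
such that the tiles are $X_i=g_iX$. Let $K$ be the convex hull of $X$, and put $K_i=g_iK$.
Since $T$ is convex, $K_i\subseteq T$.

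Each tile is the closure of its interior, and that interior is connected. In particular the interior
of one tile does not meet any other tile.

\subsection{Angles}
Let
$$ V_j \ =\ \{\,g_i^{-1}P_j \ :\ P_j\in X_i\,\}. $$
This is the finite, nonempty set of points of $X$ that are placed at the corner $P_j$.

\begin{lemma} \label{lemma:angles}
There is a function $\theta:X\to[0,2\pi]$ such that, for each $j$,
$$ \varphi_j \ =\ \sum_{i\,:\,P_j\in X_i}\theta(g_i^{-1}P_j). $$
Thus $\varphi_j$ is a sum of at most $N$ terms $\theta(v)$ with $v\in V_j$.
\end{lemma}

\begin{proof}
Take $\mu$ from Theorem~\ref{theorem:marczewski}. Every disk has finite positive measure, because
it can be covered by finitely many unit squares, and finitely many copies of it cover a unit square.
Let $D_m(P)$ be the disk of radius $1/m$ about $P$. Fix a nonprincipal ultrafilter $\mathcal U$ on the
positive integers, and for a closed set $Y$ put
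$$ \theta(Y,P)\ =\ 2\pi\lim_{m\to\mathcal U}\frac{\mu(Y\cap D_m(P))}{\mu(D_m(P))}. $$
This is unchanged when an isometry is applied to $Y$ and $P$, and it is zero when $P\notin Y$.
The intersection of two tiles is nowhere dense, so
$$ \theta(T,P_j)\ =\ \sum_i\theta(X_i,P_j). $$

For a sector with its apex at the center of a disk, the ratio of measures depends only on the angle.
As a function of the angle it is additive and monotone, and it equals $1$ at $2\pi$.
Hence $\theta(T,P_j)=\varphi_j$. Take $\theta(v)=\theta(X,v)$.
\end{proof}

\subsection{The convex hull}

\begin{lemma} \label{lemma:hull}
Suppose there are distinct points $v_1,\ldots,v_k$ with $v_j\in V_j$. Then $K$ is a $k$-gon whose
vertices are these points, and its angle at $v_j$ is $\varphi_j$. Moreover, each side of $K$ is
carried into a side of $T$ by some $g_i$.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of unit vectors $u$ for which the maximum of $\langle u,\cdot\rangle$ on $K$
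is attained at $v_j$. It is a closed arc of the unit circle. A vector in both $S_j$ and $S_{j'}$ is
perpendicular to $v_j-v_{j'}$, so different arcs share at most two points.

Choose $i$ with $g_iv_j=P_j$. Since $K_i\subseteq T$, the arc $S_j$ has length at least
$\pi-\varphi_j$. But
$$ \sum_{j}(\pi-\varphi_j)\ =\ 2\pi. $$
So each $S_j$ has length exactly $\pi-\varphi_j$, and the arcs cover the circle. Every supporting
line of $K$ therefore passes through one of the $v_j$. Hence $K$ is the convex hull of these points,
and its angle at $v_j$ is $\varphi_j$.

With $i$ as above, the polygons $K_i\subseteq T$ have the same angle at $P_j$. So both sides of
$K_i$ at that vertex lie on sides of $T$. Every side of $K$ ends at some $v_j$, which proves the last claim.
\end{proof}

\subsection{Gaps}

\begin{lemma} \label{lemma:gaps}
Suppose $K$ is a polygon with no symmetry other than the identity, and each side of $K$ is carried into
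a side of $T$ by some $g_i$. Then $X=K$.
\end{lemma}

\begin{proof}
First, no tile lies in the hull of another. For if $X_h\subseteq K_i$ then $K_h\subseteq K_i$, and
these have the same area, so $K_h=K_i$. As $K$ has no symmetry, $g_h=g_i$, and so $h=i$.

{\em The sides of $K$ belong to $X$.} Let $QR$ be a side of $K_i$ lying on a side of $T$. We draw
that side horizontally, with $T$ to the north, and call the open half-plane above it $H$. The points
$Q$ and $R$ are extreme points of $K_i$, so they belong to $X_i$.

Suppose a point $Z$ between $Q$ and $R$ is not in $X_i$. Then it is in another tile $Y$. Take a small
disk $D$ about $Z$ that misses $X_i$. The half-disk $D\cap H$ meets the interior of $Y$.
Since $Y\not\subseteq K_i$, the interior of $Y$ also contains a point $Z'$ outside $K_i$. Let $H'$ be
an open half-plane that contains $Z'$ and misses $K_i$. Then
$$ (D\cap H)\ \cup\ \operatorname{int}Y\ \cup\ (H'\cap H) $$
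is a connected open subset of $H$ that misses $X_i$, and its last part contains a ray.
So a simple polygonal path runs from $Z$ to infinity, lies in $H$ except for its first point,
and avoids $X_i$.

Extend this path by the ray going south from $Z$. The resulting curve avoids $X_i$, and it crosses
the line $QR$ exactly once, at $Z$. It therefore separates $Q$ from $R$, contrary to the connectedness
of $X_i$. So $QR\subseteq X_i$. By hypothesis this applies to every side of $K$, and hence
$\partial K\subseteq X$.

{\em The interior of $K$ belongs to $X$.} Otherwise some nonempty open subset of $K_1$ misses $X_1$,
and so meets the interior of another tile $Y$. The interior of $Y$ is connected and does not meet
$\partial K_1\subseteq X_1$. Hence $Y\subseteq K_1$, which we have shown to be impossible.
\end{proof}

\section{Independent angles}

\begin{lemma} \label{lemma:equiangular}
Let a convex polygon $T$ with independent angles be tiled by a piece $X$. Then $X$ is a convex polygon
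with the same angles as $T$.
\end{lemma}

\begin{proof}
Suppose that $r$ of the sets $V_j$ together contain fewer than $r$ points. By
Lemma~\ref{lemma:angles}, the corresponding $r$ angles are integer combinations of fewer than $r$ real
numbers, contrary to independence. So Hall's marriage theorem gives distinct points $v_j\in V_j$,
and Lemma~\ref{lemma:hull} applies.

The angles of $K$ are independent, hence all different, so $K$ has no nontrivial symmetry.
By Lemma~\ref{lemma:gaps}, $X=K$.
\end{proof}

\begin{theorem} \label{theorem:triangle}
Let a triangle $T$ with independent angles be $N$-tiled by a piece $X$. Then $X$ is a triangle similar
to $T$, and $N$ is a square.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lemma:equiangular}. In a right triangle one angle is the sum of the
other two, so $T$ is not a right triangle. Now apply Theorem~\ref{theorem:snover}.
\end{proof}

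\begin{corollary} \label{corollary:soifer}
Every triangle can be cut into $N$ congruent connected pieces if and only if $N$ is a square.
\end{corollary}

\begin{proof}
Equally spaced lines parallel to the sides cut any triangle into $m^2$ congruent triangles. For the
converse, apply Theorem~\ref{theorem:triangle} to the triangle whose angles are in the ratio
$1:\sqrt2:\sqrt3$.
\end{proof}

For a given $N$, only finitely many linear relations matter.

\begin{corollary} \label{corollary:finite}
Let a triangle $T$ be $N$-tiled by a piece $X$. Then either $X$ is a triangle similar to $T$ and $N$ is a
square, or
$$ n_1\varphi_1+n_2\varphi_2+n_3\varphi_3=0 $$
for some integers $n_j$, not all zero, with $|n_j|\le N^2$.
\end{corollary}

\begin{proof}
Suppose there is no such relation. Then $T$ is neither isosceles nor right, so the proof of
Theorem~\ref{theorem:triangle} goes through once Hall's condition is checked.

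If two of the $V_j$ consist of the same single point, the two angles are positive integer multiples of one
number, with multipliers at most $N$. That gives a relation. If all three $V_j$ lie in a set of two points,
Lemma~\ref{lemma:angles} expresses the angles through a $3\times2$ matrix of nonnegative integers, with
row sums at most $N$. When its rank is $2$, its $2\times2$ minors give a relation. When its rank is $1$,
the angles are proportional to the row sums, and again there is a relation. In each case the
coefficients are at most $N^2$ in absolute value.
\end{proof}

\begin{theorem} \label{theorem:polygon}
A convex $k$-gon with $k\ge4$ and independent angles has no $N$-tiling with $N\ge2$, by any piece.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:equiangular}, the tile is a convex polygon with angles
$\varphi_1,\ldots,\varphi_k$. By independence, each corner of $T$ is filled by a single tile.

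Suppose a tile has a vertex in the interior of a side of $T$. Then $\pi=\sum_j n_j\varphi_j$ with
integers $n_j$. Comparing this with $(k-2)\pi=\sum_j\varphi_j$ gives $(k-2)n_j=1$, which is impossible.
So each side of $T$ is a side of a tile. Then adjacent corners of $T$ are filled by the same tile.
That tile contains all the vertices of $T$, so it is $T$.
\end{proof}

\section{Some lemmas valid for convex pieces} \label{section:convex}

Suppose now that $T$ is a triangle, $N$-tiled by a convex piece $X$. Separate a tile from each of the
others by a line. The half-planes so obtained cut out of $T$ a polygon whose interior meets no other
tile, so that polygon is the tile. Thus $X$ is a convex $n$-gon.

{\em In this section and the next two, we assume that $n\ge4$, that $T$ is not isosceles, and that $T$
has incommensurable angles.} Our aim is a contradiction. The isometries $g_i$ label the vertices of
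every tile, and each label occurs $N$ times in the tiling.

\subsection{The corners of $T$}
Call a vertex of $X$ a {\em tip} if some tile has that vertex at a corner of $T$.

\begin{lemma} \label{lemma:tips}
There are exactly two tips. Their angles $\alpha$ and $\beta$ are linearly independent over $\Q$, and
can be named so that
$$ p\alpha+q\beta=\pi,\qquad p\ge q\ge1,\qquad p+q\ge4, $$
with $p$ and $q$ integers.
\end{lemma}

\begin{proof}
The tile angles at the corners of $T$ add up to $\pi$. If there were three tips, their angles would
total at most $\pi$, and their exterior angles at least $2\pi$. That is impossible when $n\ge4$.

If there were only one tip, or two tips whose angles have a rational ratio, all the angles of $T$ would be
rational multiples of $\pi$. So there are two tips, with independent angles. Let $p\ge q$ be the numbers
of times they occur at the corners. If $p+q=3$, each corner is filled by one tile, and $T$ is isosceles.
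\end{proof}

Put $\Lambda=\Z\alpha+\Z\beta$, and note that $\pi\in\Lambda$. Let $C_1,\ldots,C_{n-2}$ be the vertices
of $X$ that are not tips, and let $\eps_i\in(0,\pi)$ be the exterior angle at $C_i$. The exterior angles of
$X$ add up to $2\pi$, so
\begin{equation} \label{eq:sum}
\eps_1+\cdots+\eps_{n-2}\ =\ \alpha+\beta\ <\ \pi .
\end{equation}

\subsection{Nodes}

\begin{definition}
A {\em node} is a vertex of a tile that is not a corner of $T$. The angles of the tile vertices at a node
add up to $\ell\pi$, where $\ell=1$ if the node lies on a side of $T$ or in the interior of a tile edge,
and $\ell=2$ otherwise. Let $b$ be the number of tile vertices at the node that are not tips.
The {\em excess} of the node is $e=b-\ell$. The node is {\em crowded} if $e>0$.
\end{definition}

\begin{lemma} \label{lemma:nodes}
We have $n\le5$. The excesses of all the nodes add up to $1$. At each node
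\begin{equation} \label{eq:node}
\sum\eps_i\ =\ e\pi+s\alpha+t\beta ,
\end{equation}
where the sum is over the $b$ vertices that are not tips, and $s,t$ are nonnegative integers.
\end{lemma}

\begin{proof}
Let $s$ and $t$ count the two tips at the node. Then
$\sum(\pi-\eps_i)+s\alpha+t\beta=\ell\pi$, which is \eqref{eq:node}.

Adding up the angles of all the tiles gives
$$ (n-2)N\ =\ 1+\sum\ell, $$
the sum being over all nodes. Only tips occur at the corners of $T$, so $\sum b=(n-2)N$.
Hence $\sum e=1$.

A node has at least $\ell+1\ge\frac32\ell$ tile vertices, and the corners of $T$ have at least three.
So $nN\ge3+\frac32\sum\ell>\frac32(n-2)N$, and $n<6$.
\end{proof}

We describe a node by listing the vertices at it that are not tips.

\begin{lemma} \label{lemma:types}
Every node has one of the following forms:
\begin{itemize}
\item a {\em pure} node $C_i^{\,m}$, with $m\ge0$ and $e=m-\ell$;
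\item a {\em mixed} node $C_i^{\,m}C_j$, with $i\ne j$, $m\ge1$, $\ell=2$ and $e=m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:node}, $\sum\eps_i\ge(b-\ell)\pi$. By \eqref{eq:sum}, any set of $\eps_i$ with distinct
subscripts has sum less than $\pi$. If three different $C_i$ occur, or two different $C_i$ each occur
twice, it follows that $\sum\eps_i<(b-2)\pi$, a contradiction. If two different $C_i$ occur, then
$\sum\eps_i<(b-1)\pi$, and so $\ell=2$.
\end{proof}

A mixed node with $m=1$ will be called a {\em pair}. A pure node $C_i^{\,3}$ with $\ell=2$ will be
called a {\em triple} of $C_i$.

\begin{lemma} \label{lemma:pure}
If $C_i^{\,m}$ is a crowded pure node, then $1-\ell/m\ge1/3$, with equality only for a triple, and
$\eps_i\ge\pi/3$. If also $\eps_i<\pi/2$, the node is a triple. If a triple of $C_i$ occurs, then
$3\eps_i\in\Lambda$ and $\eps_i\notin\Lambda$.
\end{lemma}

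\begin{proof}
We have $m>\ell$, so $1-\ell/m$ is $1/3$ for a triple and at least $1/2$ otherwise. By
\eqref{eq:node}, $\eps_i\ge(1-\ell/m)\pi$. This proves the first two claims.

At a triple, $3\eps_i=(p+s)\alpha+(q+t)\beta$. If $\eps_i$ were in $\Lambda$, both of its coordinates would
be positive integers. Then $\eps_i\ge\alpha+\beta$, contrary to \eqref{eq:sum}.
\end{proof}

\begin{lemma} \label{lemma:triples}
There is no $i$ such that every crowded node is a triple of $C_i$.
\end{lemma}

\begin{proof}
Suppose there is. The excesses add up to $1$, so at least one such triple occurs. By
Lemma~\ref{lemma:pure}, $\eps_i$ has order $3$ modulo $\Lambda$. By \eqref{eq:sum}, there is a $j\ne i$
with $2\eps_j\notin\Lambda$.

Consider a node containing $C_j$. It is not crowded, so $b\le2$. By \eqref{eq:node} its exterior angles add
up to an element of $\Lambda$, so it is not pure. It is therefore a pair $C_jC_h$, with
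$\eps_j+\eps_h\in\Lambda$. If $h\ne i$, then $n=5$, and \eqref{eq:sum} gives $\eps_i\in\Lambda$, which is false.
So each of the $N$ copies of $C_j$ is paired with a copy of $C_i$. That leaves no $C_i$ for the triple.
\end{proof}

\section{The case $q\ge2$}

\begin{lemma} \label{lemma:q2}
We cannot have $q\ge2$.
\end{lemma}

\begin{proof}
If $p\ge q\ge2$, then $\alpha+\beta\le\pi/2$, so every $\eps_i$ is less than $\pi/2$. At a mixed node
$C_i^{\,m}C_j$ with $m\ge2$, equation \eqref{eq:sum} would give
$$ m\eps_i+\eps_j\ <\ \frac{m\pi}{2}\ \le\ (m-1)\pi, $$
contrary to \eqref{eq:node}. So every crowded node is pure. By Lemma~\ref{lemma:pure} it is a triple of some
$C_i$ with $\eps_i\ge\pi/3$. By \eqref{eq:sum} there is at most one such $i$. This contradicts
Lemma~\ref{lemma:triples}.
\end{proof}

\section{The case $q=1$}

Here $p\ge3$, and so $\alpha<\pi/3$. Choose a $\Q$-linear map $w:\R\to\Q$ with $w(\alpha)=1$ and
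$w(\beta)=0$. Then $w(\pi)=p$. Put $w_i=w(\eps_i)$, and number the $C_i$ so that
$w_1\ge\cdots\ge w_{n-2}$. Applying $w$ to \eqref{eq:sum} and \eqref{eq:node}, we find
\begin{equation} \label{eq:w}
w_1+\cdots+w_{n-2}=1,\qquad\mbox{and}\qquad \sum w_i\ \ge\ ep\quad\mbox{at each node.}
\end{equation}
In particular, a crowded pure node $C_i^{\,m}$ requires
\begin{equation} \label{eq:wpure}
w_i\ \ge\ (1-\ell/m)\,p\ \ge\ 1,
\end{equation}
and if $w_i=1$ it is a triple.

\begin{lemma} \label{lemma:negative}
We have $w_1>1$ or $w_2\ge1$. Consequently $w_{n-2}<0$.
\end{lemma}

\begin{proof}
Suppose $w_1\le1$ and $w_2<1$. At a mixed node with $m\ge2$ we would have
$$ \sum w_i\ <\ m+1\ \le\ 3(m-1)\ \le\ ep, $$
contrary to \eqref{eq:w}. So every crowded node is pure, and by \eqref{eq:wpure} it is a triple of $C_1$.
This contradicts Lemma~\ref{lemma:triples}. The last claim follows because the $w_i$ add up to $1$.
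\end{proof}

\begin{lemma} \label{lemma:last}
A node containing $C_{n-2}$ is either a mixed node $C_j^{\,m}C_{n-2}$, or a pure node with $m=1$ and $e=-1$.
In the second case we call that copy of $C_{n-2}$ {\em lone}. A lone copy can occur only if $w_{n-2}\ge-p$.
\end{lemma}

\begin{proof}
At a pure node, \eqref{eq:w} reads $mw_{n-2}\ge(m-\ell)p$. The left side is negative, so $m=1$, $\ell=2$,
and $w_{n-2}\ge-p$.

At a mixed node $C_{n-2}^{\,m}C_j$ with $m\ge2$, we would have
$$ p\ \le\ mw_{n-2}+w_j\ \le\ 2w_{n-2}+w_j\ \le\ 1. $$
The last step holds because $w_{n-2}$ is negative and is the least of numbers that add up to $1$.
But $p\ge3$.
\end{proof}

Call a node {\em exceptional} if its excess is greater than the number of copies of $C_1$ at it, minus the
number of copies of $C_{n-2}$ at it. Summed over all nodes, that difference is $N-N=0$, while the excesses
add up to $1$. So {\em there is an exceptional node}.

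\subsection{Quadrilaterals}

\begin{lemma} \label{lemma:quadrilateral}
We cannot have $n=4$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:types} and~\ref{lemma:last}, every node is $C_1^{\,m}$ with $e<m$, or
$C_1^{\,m}C_2$ with $e=m-1$, or a lone $C_2$ with $e=-1$. None of these is exceptional.
\end{proof}

\subsection{Pentagons}

\begin{lemma} \label{lemma:pentagon}
We cannot have $n=5$.
\end{lemma}

\begin{proof}
We begin with three facts.
\smallskip

(A) If a node $C_j^{\,m}C_3$ occurs, and $\{i,j\}=\{1,2\}$, then
$$ (m-1)(w_j-p)\ \ge\ w_i-1. $$
This is \eqref{eq:w} with $w_3=1-w_i-w_j$.
\smallskip

(B) Some copy of $C_3$ is not lone. Otherwise the lone copies contribute $-N$ to the total excess.
Each other node has $e\le\frac1\pi\sum\eps_i$ by \eqref{eq:node}, so the other nodes contribute at most
$N(\eps_1+\eps_2)/\pi<N$. The total would be negative.
\smallskip

(C) An exceptional node has one of the forms
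\begin{enumerate}[\qquad(a)]
\item $C_2^{\,m}C_3$ with $m\ge1$;
\item a crowded pure node $C_2^{\,m}$;
\item $C_2^{\,m}C_1$ with $m\ge3$.
\end{enumerate}
Indeed, by Lemmas~\ref{lemma:types} and~\ref{lemma:last}, the other possible nodes are $C_1^{\,m}$,
$C_1^{\,m}C_2$, $C_1^{\,m}C_3$, $C_2^{\,2}C_1$, a lone $C_3$, and $C_2^{\,m}$ with $e\le0$.
None of them is exceptional.
\smallskip

We now argue by cases on $w_2$.
\smallskip

{\em Case 1: $w_2<1$.} Then $w_1>1$ by Lemma~\ref{lemma:negative}. Form (a) is excluded by (A), and form (b) by
\eqref{eq:wpure}. So a node of form (c) occurs. There \eqref{eq:w} gives
$$ w_1+w_2\ \ge\ (m-1)(p-w_2)\ >\ 2(p-1)\ \ge\ p+1. $$
Hence $w_3<-p$, and no copy of $C_3$ is lone. Every copy of $C_3$ therefore shares its node with a copy
of $C_1$. These $N$ nodes use all the copies of $C_1$, and none remains for the node of form (c).
\smallskip

{\em Case 2: $w_2>1$.} By (A), every node $C_j^{\,m}C_3$ has $m\ge2$ and $w_j>p$. By (B) there is such a
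node. Hence $w_3<-p$, and no copy of $C_3$ is lone. Each of the $N$ nodes containing $C_3$ thus uses at
least two of the $2N$ copies of $C_1$ and $C_2$. So each uses exactly two, and all the copies are used.
In particular $C_2^{\,2}C_3$ occurs. Now (A) gives $w_2-p\ge w_1-1$, contrary to $w_2\le w_1$.
\smallskip

{\em Case 3: $w_2=1$.} By (A), a node of form (a) must be a pair. We first study the pairs
containing $C_3$.

Suppose the pair $C_jC_3$ occurs, and $\{i,j\}=\{1,2\}$. Then $w_i=1$ by (A). By \eqref{eq:node} and
\eqref{eq:sum}, $\eps_i\in\Lambda$. So $\eps_i=\alpha+\nu\beta$ for an integer $\nu$, and $\nu\le0$ because
$\eps_i<\alpha+\beta$. Thus
\begin{equation} \label{eq:pair}
\mbox{if the pair $C_jC_3$ occurs, then $w_i=1$ and $\eps_i\le\alpha<\pi/3$.}
\end{equation}

Suppose both $C_1C_3$ and $C_2C_3$ occur. Then $w_1=w_2=1$, and by (A) no crowded node contains $C_3$.
At a crowded node, \eqref{eq:node} and \eqref{eq:pair} would give $e<b/3$. But $b>\ell$ implies
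$b-\ell\ge b/3$. So no node is crowded, contrary to Lemma~\ref{lemma:nodes}.

If only $C_2C_3$ occurs, then $w_1=w_2$, and we may exchange the names $C_1$ and $C_2$. We can therefore
assume that form (a) does not occur. Then (b) or (c) does. Form (b) requires $\eps_2\ge\pi/3$, by
Lemma~\ref{lemma:pure}. Form (c) requires $\eps_2>\pi/2$, because
$$ (m-1)\pi\ \le\ m\eps_2+\eps_1\ <\ (m-1)\eps_2+\pi $$
and $m\ge3$. Either way $\eps_2\ge\pi/3$, so by \eqref{eq:pair} the pair $C_1C_3$ does not occur.

By (B), there is then a node $C_1^{\,m}C_3$ with $m\ge2$. Since $\eps_1+\eps_3<2\pi/3$, we have
$$ (m-1)\pi\ \le\ m\eps_1+\eps_3\ <\ \frac{2m\pi}3, $$
so $m=2$. Then $2\eps_1+\eps_3\ge\pi>\eps_1+\eps_2+\eps_3$. Hence $\eps_1>\eps_2$, and so $\eps_2<\pi/2$.
This excludes form (c). So form (b) occurs, and by Lemma~\ref{lemma:pure} it is a triple, and $\eps_2$ has
order $3$ modulo $\Lambda$.

Each copy of $C_3$ that is not lone uses two copies of $C_1$, so some copy of $C_3$ is lone.
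Equation \eqref{eq:node} at that node gives $\eps_3\in\Lambda$. At the node $C_1^{\,2}C_3$ it then gives
$2\eps_1\in\Lambda$. By \eqref{eq:sum}, $2\eps_2\in\Lambda$. This contradicts the order of $\eps_2$, and
completes the last case.
\end{proof}

\section{The \Erdos\ problems for convex pieces}

\begin{theorem} \label{theorem:convex}
Let $T$ be a triangle that is not isosceles and has incommensurable angles. If $T$ is tiled by a convex
piece $X$, then $X$ is a triangle.
\end{theorem}

\begin{proof}
Otherwise the assumptions of Section~\ref{section:convex} hold, and $n$ is $4$ or $5$ by
Lemma~\ref{lemma:nodes}. Lemma~\ref{lemma:q2} excludes $q\ge2$.
Lemmas~\ref{lemma:quadrilateral} and~\ref{lemma:pentagon} exclude $q=1$.
\end{proof}

For these triangles, then, the possible numbers of congruent convex pieces are exactly the possible numbers
of congruent triangles. In particular the classification in \cite{BLZ} applies to them unchanged.
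We give two consequences.

\begin{corollary} \label{corollary:prime}
Let $T$ be as in Theorem~\ref{theorem:convex}, and let $N>3$ be prime. Then $T$ can be cut into $N$
congruent convex pieces if and only if $T$ is a right triangle with legs in the ratio $e:f$, for positive
integers $e,f$ with $N=e^2+f^2$. In particular this never happens when $N\equiv3\pmod4$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{theorem:convex} and~\ref{theorem:BR}.
\end{proof}

\begin{corollary} \label{corollary:countable}
Up to similarity, only countably many non-isosceles triangles can be cut into a non-square number of
congruent convex pieces.
\end{corollary}

\begin{proof}
There are only countably many shapes whose angles are all rational multiples of $\pi$. For any other
non-isosceles $T$, the piece is a triangle by Theorem~\ref{theorem:convex}. If it is similar to $T$, then
Theorem~\ref{theorem:snover} leaves countably many shapes. If it is not, then so does
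Theorem~\ref{theorem:rational}.
\end{proof}

\section{Summary}

For almost every triangle, allowing connected pieces of any shape produces no new tilings, and the number
of pieces is always a square. For almost every other convex polygon there is no nontrivial tiling.
If the pieces are convex, they are forced to be triangles whenever the tiled triangle is not isosceles and
has incommensurable angles. For those triangles, problem~633 and the prime case of problem~634 have the
same answers for convex pieces as for triangular ones.

Three things are left undone. We have not determined the composite $N$ in problem~634.
For convex pieces we have not treated isosceles triangles, or triangles whose angles are all rational
multiples of $\pi$; the equilateral triangle shows that Theorem~\ref{theorem:convex} fails for at least one
of them. Finally, our proof of Lemma~\ref{lemma:gaps} depends on connectedness, and we do not know whether
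$N$ must still be a square in Theorem~\ref{theorem:triangle} if the pieces may be disconnected.

\end{document}
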